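\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\RA}[1]{R\langle\!\langle #1\rangle\!\rangle}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Species with potentials over division algebras: Nondegeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
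\subjclass[2020]{Primary 16G10, Secondary 16G20, 16K20, 13F60}
\keywords{Species, potential, mutation, division algebra, unfolding}

\begin{abstract}
Labardini-Fragoso and Zelevinsky constructed nondegenerate species with potentials for the matrices that have a skew-symmetrizer with pairwise coprime entries. Using noncommutative division algebras, we replace coprimality by a much weaker parity condition. Every skew-symmetrizable matrix of size at most five satisfies it, including matrices for which no realization by fields is nondegenerate. The bound five is sharp: we give $6\times 6$ matrices that have no realization compatible with all mutations over any perfect field. We also give larger matrices that have no such realization by any division rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

H. Derksen, J. Weyman and A. Zelevinsky proved in \cite{DWZ} that every 2-acyclic quiver carries a nondegenerate potential over an uncountable field. Such a potential can be mutated indefinitely without creating 2-cycles, and its existence is the reason why quivers with potentials (QPs) apply to all skew-symmetric cluster algebras.

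For skew-symmetrizable matrices, quivers are replaced by species, and existence is known only in part. D. Labardini-Fragoso and A. Zelevinsky \cite[Corollary 9.5]{LZ} proved it for \emph{strongly primitive} matrices, those having a skew-symmetrizer with pairwise coprime entries. J. Geuenich and Labardini-Fragoso asked whether a mutation theory can be set up in which every skew-symmetrizable matrix has a species realization with a nondegenerate potential \cite[Question 2.23]{GL}. They showed that cyclic field extensions do not suffice. Recently J. Fei \cite{Fei} characterized the species over the fields $\mathbb{C}(\!(t^{1/d})\!)$ that admit nondegenerate potentials, and produced many of them. In his setting there are obstructions already for $4\times 4$ matrices. In this paper we show that noncommutative division algebras remove these obstructions, and we find the exact size at which obstructions reappear.

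Let $B$ be an $n\times n$ integer matrix, and let $D=\diag(d_1,\ldots,d_n)$ be a skew-symmetrizer: the $d_i$ are positive integers and $DB$ is skew-symmetric. For a prime $p$, let $\Gamma_p(B)$ be the graph on $\{1,\ldots,n\}$ in which $i$ and $j$ are joined when $p\nmid b_{ij}b_{ji}$. The $p$-adic valuation $\ord_p(d_i)$ is constant on each connected component of this graph. Our main result, Theorem \ref{thm:main}, is that $B$ has a species realization with a nondegenerate potential provided that
\begin{center}
\emph{for each prime $p$, the valuation $\ord_p(d_i)$ has the same parity\\ on all components of $\Gamma_p(B)$ with at least three vertices.}
\end{center}
Strongly primitive matrices and their transposes satisfy this condition. So does every matrix with $n\leq 5$, since there is then at most one such component.

The idea of the proof is as follows. In \cite{LZ}, coprimality ensures that there is only one simple bimodule between two vertex fields, so that 2-cycles can be cancelled whenever dimensions allow it. For division algebras, the number of simple bimodules depends only on the centers, and the centers can be kept almost linearly disjoint even when the $d_i$ have many common factors.

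The paper is arranged as follows. In Section \ref{sec:species} we define mutation of species without reference to potentials, and call a species \emph{coherent} if it can be mutated indefinitely. Section \ref{sec:assumptions} records the parity condition and some classes of matrices that satisfy it. In Section \ref{sec:base-field} we extend scalars to an algebraic closure, which turns bimodules into integer matrices.

Sections \ref{sec:reduction} and \ref{sec:mutations} treat reduction and mutation of species with potentials over arbitrary finite-dimensional division algebras in characteristic zero. In Section \ref{sec:division} we construct a coherent realization of each matrix that satisfies the parity condition. In Section \ref{sec:nondegeneracy} we show that a coherent species over an uncountable field has a nondegenerate potential, which completes the proof of the main result.

Section \ref{sec:unfoldings} gives a second existence theorem, for matrices with a global unfolding that comes from a finite group action. Together, the two theorems cover all indecomposable matrices of finite mutation type.

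Section \ref{sec:obstructions} contains the negative results. For each prime $p\geq 5$ we write down a matrix with skew-symmetrizer $\diag(1,1,1,p,p,p)$ that has no coherent realization over a perfect field. Thus \emph{all skew-symmetrizable $n\times n$ matrices have nondegenerate realizations if and only if $n\leq 5$}. Moreover, whenever $ab$ is not a square, we find a matrix with all $d_i\in\{a,b\}$ that has no coherent realization by division rings of any kind. This answers \cite[Question 2.23]{GL} in the negative for every theory in which mutation acts on bimodules in the usual way (Remark \ref{rem:necessary}). Section \ref{sec:other} compares our results with earlier ones.

The methods of Sections \ref{sec:reduction}, \ref{sec:mutations} and \ref{sec:nondegeneracy} are not new. The splitting procedure and the genericity argument come from \cite{DWZ} and \cite{LZ}. Coherence is what Fei calls \emph{goodness}, and Theorem \ref{thm:criterion} extends the criterion in his Theorem A to division algebras. The new constructions are in Sections \ref{sec:division}, \ref{sec:unfoldings} and \ref{sec:obstructions}.

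\section{The species of a skew-symmetrizable matrix}\label{sec:species}

All bimodules over division rings are assumed to be finite-dimensional on both sides. They have finite length, so the Krull--Schmidt theorem applies to them. We write $[M]$ for the class of an $L$-$L'$-bimodule $M$ in the free abelian group on the isomorphism classes of indecomposable $L$-$L'$-bimodules. Thus $[M]=[N]$ if and only if $M\cong N$. Elements of the form $[M]$ are called \emph{effective}. Tensor product induces a product of classes, and the left dimension $\dim$ is additive and multiplicative.

\begin{defi}[cf. \cite{DR,GL}]\label{def:species}
A \emph{species} $A$ consists of division rings $F_1,\ldots,F_n$ and $F_i$-$F_j$-bimodules $A_{ij}$ such that, for all $i,j$:
\begin{enumerate}
\item $A_{ij}=0$ or $A_{ji}=0$;
\item the bimodules $\Hom_{F_i}(A_{ij},F_i)$ and $\Hom_{F_j}(A_{ij},F_j)$ are isomorphic. We denote either of them by $A_{ij}^*$.
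\end{enumerate}
Set $c_{ij}=[A_{ij}]-[A_{ji}^*]$. We say that $A$ \emph{realizes} the matrix $B$ with entries $b_{ij}=\dim c_{ij}$. We say that $A$ is a species \emph{over a field $F$} if the $F_i$ are finite-dimensional $F$-algebras and $F$ acts centrally on the $A_{ij}$.
\end{defi}

By (1), $b_{ij}=0$ implies $c_{ij}=0$. When working over a field $F$, we consider only bimodules on which $F$ acts centrally. In that case (2) is automatic, both duals being isomorphic to $\Hom_F(A_{ij},F)$.

Fix a vertex $k$. Let $\epsilon_{ij}$ be $1$ if $b_{ik},b_{kj}>0$, be $-1$ if $b_{ik},b_{kj}<0$, and be $0$ otherwise. Put
\begin{equation}\label{eq:rule}
c'_{ij}=\begin{cases}-c_{ij} & \text{if $k\in\{i,j\}$,}\\ c_{ij}+\epsilon_{ij}\,c_{ik}c_{kj} & \text{otherwise.}\end{cases}
\end{equation}
With $b$ in place of $c$, this is the formula for the matrix mutation $\mu_k(B)$.

\begin{defi}\label{def:coherent}
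A \emph{mutation} $\mu_k(A)$ of $A$ is a species with the same division rings whose classes are the $c'_{ij}$. We call $A$ \emph{coherent} if $\mu_{k_\ell}\cdots\mu_{k_1}(A)$ exists for every sequence $(k_1,\ldots,k_\ell)$.
\end{defi}

If $\mu_k(A)$ exists, then it is unique up to isomorphism, it realizes $\mu_k(B)$, and $\mu_k\mu_k(A)\cong A$. For a species over a field, $\mu_k(A)$ exists if and only if, for all $i,j$, one of $\pm c'_{ij}$ is effective.

\begin{remark}\label{rem:necessary}
In the theories of \cite{DWZ,LZ,GL,Fei}, mutation adds the composites $A_{ik}\otimes_{F_k}A_{kj}$, replaces the bimodules at $k$ by their duals, and deletes a direct summand of the form $P\oplus P^*$. The first two steps change the classes $c_{ij}$ according to \eqref{eq:rule}, and the third does not change them. In any theory with these three steps, therefore, only a coherent species can carry a nondegenerate potential.
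\end{remark}

\section{Assumptions}\label{sec:assumptions}

Let $D$ be a skew-symmetrizer of $B$. If $p\nmid b_{ij}b_{ji}$, then $d_ib_{ij}=-d_jb_{ji}$ gives $\ord_p(d_i)=\ord_p(d_j)$. Hence $\ord_p(d_i)$ is constant on each component of $\Gamma_p(B)$. We call its value the \emph{level} of the component. The hypothesis of our main theorem is that
\begin{equation}\label{eq:parity}
\begin{gathered}
\text{for each prime $p$, the levels of the components of $\Gamma_p(B)$}\\
\text{with at least three vertices are congruent modulo $2$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{lemma:classes}
Condition \eqref{eq:parity} holds in each of the following cases:
\begin{enumerate}
\item for each $p$, the integers that occur at least three times among $\ord_p(d_1),\ldots,\ord_p(d_n)$ all have the same parity;
\item $n\leq 5$;
\item $d_j$ divides $b_{ij}$ for all $i,j$, as happens when the $d_i$ are pairwise coprime.
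\end{enumerate}
If $(B,D)$ satisfies \eqref{eq:parity}, then so does $(-B^T,ND^{-1})$ for any positive common multiple $N$ of the $d_i$.
\end{lemma}

\begin{proof}
Case (1) is clear and contains (2). In case (3), every component with an edge has level $0$. The last assertion follows from $\Gamma_p(-B^T)=\Gamma_p(B)$.
\end{proof}

\begin{ex}\label{ex:four}
Let
$$
B=\left[\begin{array}{rrrr}0&-1&0&1\\2&0&-2&0\\0&1&0&-1\\-3&0&3&0\end{array}\right],\qquad D=\diag(6,3,6,2).
$$
The components of $\Gamma_2(B)$ are $\{1,3,4\}$ and $\{2\}$, and those of $\Gamma_3(B)$ are $\{1,2,3\}$ and $\{4\}$. In each case the larger one has level $1$. The matrix $-B^T$ is the case $(a,b)=(2,3)$ of \cite[Example 14.4]{LZ}.
\end{ex}

As for the ground field $F$, it is perfect in Section \ref{sec:base-field}, and of characteristic zero in Sections \ref{sec:reduction}--\ref{sec:unfoldings}.

\section{Change of base field}\label{sec:base-field}

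Let $F_1,\ldots,F_n$ be finite-dimensional division algebras over $F$, and let $Z_i$ be the center of $F_i$. The group $\Gal(\Fbar/F)$ acts transitively on the set $X_i$ of $F$-embeddings $Z_i\to\Fbar$, and
$$
F_i\otimes_F\Fbar\cong\prod_{x\in X_i}\Mat_{n_i}(\Fbar),\qquad \dim_FF_i=|X_i|\,n_i^2.
$$
Choose matrix units $E^x_{\alpha\beta}$ in each factor, and put $\varepsilon_x=E^x_{11}$. To an $F_i$-$F_j$-bimodule $M$ we attach the $X_i\times X_j$ matrix $\widehat M$ with entries
$$
\widehat M_{xy}=\dim_{\Fbar}\ \varepsilon_x(M\otimes_F\Fbar)\varepsilon_y.
$$
This assignment extends additively to classes.

\begin{lemma}\label{lemma:matrices}\
\begin{enumerate}
\item The matrix $\widehat M$ is Galois-invariant. Tensor products go to matrix products, and duals go to transposes.
\item The rows of $\widehat M$ have a common sum $\rho$, and the columns have a common sum $\kappa$. The left and right dimensions of $M$ are $\rho n_j/n_i$ and $\kappa n_i/n_j$.
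\item Every bimodule is semisimple, and the simple ones correspond bijectively to the Galois orbits on $X_i\times X_j$. The matrix of a simple bimodule is a positive multiple of the indicator function of its orbit. The multiple is $1$ if $F_i$ and $F_j$ are commutative.
\end{enumerate}
\end{lemma}

\begin{proof}
The part of $M\otimes_F\Fbar$ cut out by the central idempotents at $x$ and $y$ has dimension $n_in_j\widehat M_{xy}$, and the Galois group permutes these parts. This gives invariance, and hence (2) by counting dimensions. The rest of (1) is Morita equivalence.

The algebra $F_i\otimes_FF_j^{\mathrm{op}}$ is semisimple with center $Z_i\otimes_FZ_j$. The field factors of this center correspond to the orbits on $X_i\times X_j$, and the degree of a factor is the size of its orbit. In the commutative case these factors are themselves the simple bimodules. This gives (3).
\end{proof}

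For a species $A$ over $F$, let $C(A)$ be the skew-symmetric matrix with blocks $C_{ij}=\widehat{c_{ij}}$. By Lemma \ref{lemma:matrices},
\begin{equation}\label{eq:adapted}
\begin{gathered}
\text{all nonzero entries of $C_{ij}$ have the sign of $b_{ij}$, and}\\
\text{the row sum of $C_{ij}$ times its column sum is $|b_{ij}b_{ji}|$.}
\end{gathered}
\end{equation}
Moreover, the blocks of $C(\mu_k(A))$ are obtained from those of $C(A)$ by the rule \eqref{eq:rule}. Since the blocks have constant sign, this rule is the composite of the matrix mutations at all $x\in X_k$.

\section{Reduction}\label{sec:reduction}

From now on $F$ has characteristic zero. Let $R=\prod_iF_i$, with idempotents $e_i$. For an $R$-$R$-bimodule $N$ we write $N^*=\Hom_F(N,F)$. A sum $\sum_{\nu}$ runs over an $F$-basis of the bimodule in question, and $\nu^*$ denotes the dual basis.

An \emph{arrow span} is a finite-dimensional $R$-$R$-bimodule $A$ whose components $A_{ij}=e_iAe_j$ vanish for $i=j$. It is \emph{2-acyclic} if it is a species. Write $A^\ell$ for its $\ell$-th tensor power over $R$, and $\RA{A}=\prod_{\ell\geq0}A^\ell$.

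\begin{defi}
Let $\Pot_\ell(A)$ be the quotient of $A^\ell$ by the span of the elements $uv-vu$ with $u\in A^r$, $v\in A^{\ell-r}$ and $0\leq r\leq\ell$. A \emph{potential} is an element $S$ of $\Pot(A)=\prod_{\ell\geq2}\Pot_\ell(A)$, and $(A,S)$ is then called an \emph{SP}.
\begin{itemize}
\item A \emph{right-equivalence} is a continuous isomorphism of complete tensor algebras that fixes $R$ and carries one potential to the other.
\item An SP is \emph{reduced} if its potential has no component of degree $2$.
\item An SP is \emph{trivial} if it has the form $(P\oplus P^*,T_P)$, where $T_P=\sum_\nu\nu^*\nu$ is summed over a basis of $P$.
\item The \emph{direct sum} of $(A,S)$ and $(A',S')$ is $(A\oplus A',S+S')$.
\end{itemize}
\end{defi}

Bases of the spaces $\Pot_\ell(A)$ give countably many coordinates on $\Pot(A)$. A subset is \emph{open} if it is a union of sets $U(f)=\{f\neq0\}$, with $f$ a polynomial in finitely many coordinates. Any two non-empty open sets meet, because $F$ is infinite. A map $U(f)\to\Pot(A')$ is \emph{regular} if each of its coordinates is a polynomial divided by a power of $f$. Regular maps are continuous.

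\begin{lemma}\label{lemma:pairing}
For finite-dimensional $R$-$R$-bimodules $M$ and $N$, the rule $h\mapsto\sum_\nu h(\nu^*)\otimes\nu$ defines an isomorphism
$$
\Hom_{R\text{-}R}(N^*,M)\longrightarrow (M\otimes_RN)/[R,M\otimes_RN].
$$
\end{lemma}

\begin{proof}
The map is compatible with direct sums and with extension of scalars. So we may assume that $R$ is a product of matrix algebras over the ground field and that $M$ and $N$ are simple. Both sides vanish unless $M\cong N^*$, and both are one-dimensional if $M=N^*$. In the latter case the evaluation functional takes the value $\dim_FN\neq0$ on the image of the identity.
\end{proof}

In particular, the quadratic part of a potential $S$ amounts to a family of bimodule maps $h_{ij}(S):A_{ji}^*\to A_{ij}$ for $i<j$. Reading the same 2-cycles from $j$ gives the transpose map, which we denote by $h_{ji}(S)$.

\begin{prop}\label{prop:splitting}
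Let $S_0\in\Pot(A)$. There are a decomposition $A\cong A'\oplus P\oplus P^*$, a polynomial $f$ with $f(S_0)\neq0$, and a regular map $\Phi:U(f)\to\Pot(A')$, such that:
\begin{enumerate}
\item $(A,S)$ is right-equivalent to $(A',\Phi(S))\oplus(P\oplus P^*,T_P)$ for all $S\in U(f)$;
\item $(A',\Phi(S_0))$ is reduced;
\item if each $h_{ij}(S_0)$ is injective or surjective, then $A'$ is 2-acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
Put $A_+=\bigoplus_{i<j}A_{ij}$ and $A_-=\bigoplus_{i>j}A_{ij}$, and assemble the $h_{ij}(S)$ into a map $h(S):A_-^*\to A_+$. By semisimplicity we can write $A_-=P\oplus A'_-$ and $A_+=P^*\oplus A'_+$ in such a way that $h(S_0)=\diag(\id,0)$. Set $A'=A'_+\oplus A'_-$. Since $A'_+$ is the cokernel of $h(S_0)$ and $A'_-$ is dual to its kernel, (3) holds.

Write $h(S)=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$, and let $f(S)$ be the determinant of $\alpha$ over $F$. Automorphisms $g_\pm$ of $A_\pm$ replace $h(S)$ by $g_+h(S)g_-^*$. Block elimination therefore gives an automorphism of $A$, depending regularly on $S\in U(f)$, that turns $h(S)$ into $\diag(\id,\delta-\gamma\alpha^{-1}\beta)$. After applying it, the quadratic part of $S$ lies in $T_P+\Pot_2(A')$, and it equals $T_P$ when $S=S_0$.

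For $\ell\geq3$ we have $\Pot_\ell(A)=\Pot_\ell(A')\oplus V_\ell$, where $V_\ell$ is spanned by the tensors with a factor in $P\oplus P^*$. Rotate such a factor to the last position and apply Lemma \ref{lemma:pairing}. This shows that
$$
\Hom_{R\text{-}R}(P\oplus P^*,A^{\ell-1})\longrightarrow V_\ell,\qquad \eta\longmapsto\sum_\nu\bigl(\eta(\nu^*)\nu+\nu^*\eta(\nu)\bigr),
$$
is onto. Fix a linear section of this map.

For $\ell=3,4,\ldots$ in turn, let $\eta$ be the value of this section on the $V_\ell$-component of the current potential. Apply the automorphism of $\RA{A}$ that fixes $A'$ and sends $u\in P\oplus P^*$ to $u-\eta(u)$. It removes the $V_\ell$-component and changes nothing else in degrees at most $\ell$. The composites of these automorphisms converge to an automorphism, and the limit potential is $T_P+\Phi(S)$ with $\Phi(S)\in\Pot(A')$. Each coordinate of $\Phi(S)$ is settled after finitely many polynomial steps, so $\Phi$ is regular.
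\end{proof}

\section{Mutations of species with potentials}\label{sec:mutations}

Let $(A,S)$ be a 2-acyclic SP, let $k$ be a vertex, and put $\bar e=1-e_k$. Define
$$
\widetilde A=\bar eA\bar e\ \oplus\ (Ae_k\otimes_{F_k}e_kA)\ \oplus\ (e_kA)^*\ \oplus\ (Ae_k)^*,
$$
and write $[ba]$ for the element $b\otimes a$ of the second summand. Represent $S$ by an element of $\bar e\RA{A}\bar e$, and replace each passage $ba$ through $k$ by $[ba]$. The resulting potential $[S]$ does not depend on the representative, since this replacement commutes with moving the base point of a cycle among the vertices other than $k$. Set
$$
\widetilde S=[S]+\sum_{a,b}[ba]\,a^*b^*,
$$
where $a$ and $b$ run over $F$-bases of $e_kA$ and $Ae_k$. The sum is independent of the bases, and the map $S\mapsto\widetilde S$ is regular. For the species of \cite{LZ}, it agrees with the corresponding sum in \cite[Section 8]{LZ} after rescaling the dual arrows.

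\begin{defi}
A \emph{mutation of $(A,S)$ at $k$} is a reduced SP $(A',S')$ such that $(\widetilde A,\widetilde S)$ is right-equivalent to the direct sum of $(A',S')$ and a trivial SP.
\end{defi}

Mutations exist by Proposition \ref{prop:splitting}. By Remark \ref{rem:necessary}, if $A'$ is 2-acyclic, then $A'\cong\mu_k(A)$.

To see that the choice of a mutation is immaterial, we pass to ordinary QPs over $\Fbar$. Let $\varepsilon=\sum_x\varepsilon_x$. Then $\varepsilon(A\otimes_F\Fbar)\varepsilon$ is the arrow span of a quiver with vertex set $\bigsqcup_iX_i$. The map
$$
u\longmapsto\sum_{x,\alpha}E^x_{1\alpha}\,u\,E^x_{\alpha1}
$$
sends $\RA{A}$ into the complete path algebra of this quiver, and takes commutators to sums of commutators. It thus produces a QP, which we denote by $(A,S)^\flat$. This construction preserves direct sums and reduced SPs. It preserves right-equivalences, since they fix the matrix units.

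Call two SPs \emph{equivalent} if the associated QPs are right-equivalent. By Lemma \ref{lemma:matrices}(3), equivalent SPs have isomorphic arrow spans.

We use the following facts on QPs over an arbitrary field \cite[Theorem 4.6, Proposition 5.1, Theorems 5.2 and 5.7]{DWZ}. The reduced part of a QP is unique up to right-equivalence. At a vertex $x$ lying on no 2-cycle, the premutation $\widetilde\mu_x$ respects right-equivalence and leaves unchanged any direct summand not incident to $x$. The reduced part $\mu_x$ of $\widetilde\mu_x$ is an involution on right-equivalence classes of reduced QPs.

\begin{prop}\label{prop:well-defined}
Let $(A',S')$ be a mutation of the 2-acyclic SP $(A,S)$ at $k$.
\begin{enumerate}
\item The equivalence class of $(A',S')$ depends only on that of $(A,S)$.
\item If $A'$ is 2-acyclic, then every mutation of $(A',S')$ at $k$ is equivalent to $(A,S)$.
\end{enumerate}
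\end{prop}

\begin{proof}
Let $a$ run over bases of the spaces $\varepsilon_x(A\otimes_F\Fbar)\varepsilon_y$. Then the elements $E^x_{\alpha1}aE^y_{1\beta}$ form a basis of $A\otimes_F\Fbar$, with dual basis $E^y_{\beta1}a^*E^x_{1\alpha}$. Computing in such bases, we see that $\flat$ sends trivial SPs to trivial QPs. We also see that it sends the second summand of $\widetilde S$ to
$$
\sum n_in_kn_j\,[ba]\,a^*b^*.
$$
Here the sum is over the paths $ba$ through $X_k$, and $i,j$ are determined by $b\in A_{ik}\otimes\Fbar$ and $a\in A_{kj}\otimes\Fbar$. Rescaling $a^*$ and $b^*$ removes the coefficients.

No arrow joins two vertices of $X_k$, and premutation at one of them does not affect the arrows at the others. Hence $(\widetilde A,\widetilde S)^\flat$ is right-equivalent to the result of applying all $\widetilde\mu_x$, $x\in X_k$, to $(A,S)^\flat$, in any order. At no stage does a 2-cycle meet $X_k$, so trivial summands can be split off after each step. It follows that $(A',S')^\flat$ is right-equivalent to $\bigl(\prod_{x\in X_k}\mu_x\bigr)(A,S)^\flat$, again in any order. This proves (1). Taking the factors in the opposite order for the second mutation proves (2).
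\end{proof}

\section{Division algebras with almost disjoint centers}\label{sec:division}

Suppose that $(B,D)$ satisfies \eqref{eq:parity}. Multiply $D$ by each prime $p$ for which $\Gamma_p(B)$ has a component of odd level with at least three vertices. These primes already divide $d_1\cdots d_n$. After this rescaling,
\begin{equation}\label{eq:normalized}
\text{for every $p$, each component of $\Gamma_p(B)$ of odd level has at most two vertices.}
\end{equation}

Let $K$ be a field of characteristic zero that contains a primitive $p$-th root of unity $\zeta_p$ for each prime $p\mid d_1\cdots d_n$. Let $\Lambda$ be the finite set of pairs $\lambda=(p,r)$ with $p$ prime, $r\geq1$ and $2r-1\leq\max_i\ord_p(d_i)$. Take two indeterminates $s_\lambda,t_\lambda$ for each $\lambda$, and put
$$
F=K(s_\lambda,t_\lambda\mid\lambda\in\Lambda),\qquad
H_\lambda=F\langle u_\lambda,v_\lambda\rangle\big/\bigl(u_\lambda^p-s_\lambda,\ v_\lambda^p-t_\lambda,\ v_\lambda u_\lambda-\zeta_pu_\lambda v_\lambda\bigr).
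$$
The symbol algebra $H_\lambda$ is central simple of dimension $p^2$. The tensor product $H=\bigotimes_\lambda H_\lambda$ over $F$ is a central localization of a skew polynomial ring in the $u_\lambda$ and $v_\lambda$. It is thus a finite-dimensional domain, and hence a division algebra.

Let $\kappa_p(i)$ be the smallest vertex in the component of $i$ in $\Gamma_p(B)$, regarded as a positive integer. For $\lambda=(p,r)$ put $z_{i,\lambda}=u_\lambda+\kappa_p(i)v_\lambda$. The $q$-binomial theorem gives
\begin{equation}\label{eq:kummer}
z_{i,\lambda}^{\,p}=s_\lambda+\kappa_p(i)^p\,t_\lambda.
\end{equation}
Define
$$
F_i=\bigotimes_{\lambda\in\Lambda}F_{i,\lambda},\qquad
F_{i,\lambda}=\begin{cases}H_\lambda&\text{if $\ord_p(d_i)\geq2r$,}\\ F(z_{i,\lambda})&\text{if $\ord_p(d_i)=2r-1$,}\\ F&\text{otherwise.}\end{cases}
$$
Then $F_i$ is a subalgebra of $H$, so it is a division algebra, and $\dim_FF_i=d_i$. Its center $Z_i$ is the tensor product of the factors of the second kind.

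Say that distinct vertices $i,j$ \emph{share} $\lambda=(p,r)$ if $\{i,j\}$ is a component of $\Gamma_p(B)$ of level $2r-1$. Let $\Theta_{ij}$ be the group of tuples $\omega=(\omega_\lambda)$, indexed by the shared $\lambda=(p,r)$, with $\omega_\lambda^p=1$. It acts on $F_i$ by automorphisms: $\omega$ multiplies $z_{i,\lambda}$ by $\omega_\lambda$ for shared $\lambda$, and is the identity on all other tensor factors. We write ${}^\omega M$ for the bimodule $M$ with its left action twisted by $\omega$.

\begin{lemma}\label{lemma:simples}
Let $i,j,k$ be distinct vertices.
\begin{enumerate}
\item The group $\Theta_{ij}$ permutes the isomorphism classes of simple $F_i$-$F_j$-bimodules simply transitively.
\item The common $F$-dimension of these simple bimodules divides $d_ib_{ij}$.
\item If $M$ is an $F_i$-$F_k$-bimodule and $N$ is an $F_k$-$F_j$-bimodule, then all simple bimodules occur in $M\otimes_{F_k}N$ with the same multiplicity.
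\end{enumerate}
Parts (1) and (2) concern $i$ and $j$ only.
\end{lemma}

\begin{proof}
(1) Distinct polynomials of the form \eqref{eq:kummer} are irreducible and pairwise non-associate. By Kummer theory, the extensions of $F$ that they define are linearly disjoint. By \eqref{eq:normalized}, the same extension occurs in both $Z_i$ and $Z_j$ exactly when the corresponding $\lambda$ is shared. Hence $Z_i\otimes_FZ_j$ is a product of fields indexed by $\Theta_{ij}$. So for each $\omega\in\Theta_{ij}$ there is exactly one simple bimodule whose elements $m$ satisfy
\begin{equation}\label{eq:type}
z_{i,\lambda}\,m=\omega_\lambda\,m\,z_{j,\lambda}\qquad\text{for all shared $\lambda$,}
\end{equation}
and there are no others. Twisting acts on the labels $\omega$ by translation.

(2) Let $L_\lambda$ be the larger of $F_{i,\lambda}$ and $F_{j,\lambda}$ if one of them contains the other, and let $L_\lambda=F_{i,\lambda}\otimes_FF_{j,\lambda}$ otherwise. Then $L=\bigotimes_\lambda L_\lambda$ is an $F_i$-$F_j$-bimodule. By (1), it suffices to show that $\dim_FL$ divides $d_ib_{ij}=-d_jb_{ji}$.

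We have $\ord_p(\dim_FL)=\max(\ord_p(d_i),\ord_p(d_j))$, unless $i$ and $j$ lie in different components of $\Gamma_p(B)$ of the same odd level. In that case $\ord_p(\dim_FL)=\ord_p(d_i)+1$. But then $p\mid b_{ij}b_{ji}$, and $b_{ij}$ and $b_{ji}$ have the same valuation, so $p\mid b_{ij}$.

(3) No $\lambda$ shared by $i,j$ is shared by $i,k$. So twisting by $\omega\in\Theta_{ij}$ does not alter the relations \eqref{eq:type} for the pair $i,k$, and therefore ${}^\omega M\cong M$. It follows that ${}^\omega(M\otimes_{F_k}N)\cong M\otimes_{F_k}N$ for all $\omega\in\Theta_{ij}$. Now apply (1).
\end{proof}

\begin{prop}\label{prop:coherent}
The matrix $B$ has a coherent realization over $F$ with division algebras $F_1,\ldots,F_n$.
\end{prop}

\begin{proof}
Call a class of $F_i$-$F_j$-bimodules \emph{balanced} if the coefficients of any two simple bimodules in it differ by at most $1$. A balanced class cannot have both a positive and a negative coefficient, so it or its negative is effective.

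By Lemma \ref{lemma:simples}(2), when $b_{ij}>0$ we can choose $A_{ij}$ of $F$-dimension $d_ib_{ij}$ with $[A_{ij}]$ balanced. Put $A_{ij}=0$ when $b_{ij}\leq0$. This species realizes $B$, and all its classes $c_{ij}$ are balanced. By Lemma \ref{lemma:simples}(3), the rule \eqref{eq:rule} either negates $c_{ij}$ or adds the same integer to all its coefficients. Both operations preserve balanced classes. By induction, all iterated mutations exist.
\end{proof}

\begin{ex}\label{ex:four-algebras}
In Example \ref{ex:four}, the rescaled skew-symmetrizer is $\diag(36,18,36,12)$. Write $H_p$ for $H_{(p,1)}$. Then
$$
F_1=F_3=H_2\otimes H_3,\qquad F_2=L_2\otimes H_3,\qquad F_4=H_2\otimes L_3,
$$
where $L_p$ is a maximal subfield of $H_p$. No two vertices share an element of $\Lambda$, so between any two of them there is just one simple bimodule.
\end{ex}

\section{Nondegeneracy}\label{sec:nondegeneracy}

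\begin{defi}
Let $A$ be a species over $F$, and let $w=(k_1,\ldots,k_\ell)$. Denote by $\mathcal{U}_w(A)$ the set of potentials $S$ such that the successive mutations of $(A,S)$ at $k_1,\ldots,k_\ell$ are all 2-acyclic. A potential is \emph{nondegenerate} if it lies in $\mathcal{U}_w(A)$ for every $w$. A \emph{nondegenerate realization} of $B$ is a species realizing $B$ over a field of characteristic zero, together with a nondegenerate potential.
\end{defi}

By Proposition \ref{prop:well-defined}(1), the condition holds for all choices of the successive mutations if it holds for one, and it depends only on the equivalence class of $(A,S)$.

\begin{prop}\label{prop:open}
The set $\mathcal{U}_w(A)$ is open. If $A$ is coherent, it is non-empty.
\end{prop}

\begin{proof}
We prove each assertion by induction on the length of $w$, for all $A$ at once. The empty sequence is trivial, so write $w=(k,w')$.

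Let $S_0\in\mathcal{U}_w(A)$, and apply Proposition \ref{prop:splitting} to $(\widetilde A,\widetilde{S_0})$. The resulting $A'$ is 2-acyclic, so every potential on it is reduced. Thus $(A',\Phi(\widetilde S))$ is a mutation of $(A,S)$ whenever $f(\widetilde S)\neq0$. The conditions $f(\widetilde S)\neq0$ and $\Phi(\widetilde S)\in\mathcal{U}_{w'}(A')$ define an open neighborhood of $S_0$ contained in $\mathcal{U}_w(A)$. This proves openness.

Now let $A$ be coherent, and suppose first that $w=(k)$. The 2-cycles of $\widetilde A$ come from the pairs $(i,j)$ for which $A_{ik}$, $A_{kj}$ and $A_{ji}$ are all nonzero. For such a pair,
$$
c'_{ij}=[A_{ik}\otimes_{F_k}A_{kj}]-[A_{ji}^*],
$$
and one of $\pm c'_{ij}$ is effective. So there is a bimodule map $g_{ij}:A_{ji}^*\to A_{ik}\otimes_{F_k}A_{kj}$ that is injective or surjective. Let $S$ be the cubic potential $\sum_{(i,j)}\sum_\nu g_{ij}(\nu^*)\nu$, where $\nu$ runs over a basis of $A_{ji}$. Then $h_{ij}(\widetilde S)=g_{ij}$, and Proposition \ref{prop:splitting}(3) shows that $S\in\mathcal{U}_{(k)}(A)$.

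For longer $w$, let $A'=\mu_k(A)$, which is coherent. The open sets $\mathcal{U}_{w'}(A')$ and $\mathcal{U}_{(k)}(A')$ are non-empty, so they contain a common potential $W$. A mutation of $(A',W)$ at $k$ has arrow span $\mu_k(A')\cong A$; write it as $(A,S)$. By Proposition \ref{prop:well-defined}(2), a mutation of $(A,S)$ at $k$ is equivalent to $(A',W)$. Hence $S\in\mathcal{U}_w(A)$.
\end{proof}

\begin{thm}\label{thm:criterion}
A species over an uncountable field of characteristic zero admits a nondegenerate potential if and only if it is coherent.
\end{thm}

\begin{proof}
Necessity is Remark \ref{rem:necessary}. If $A$ is coherent, choose for each $w$ a nonzero polynomial $f_w$ with $U(f_w)\subseteq\mathcal{U}_w(A)$. The coefficients of all the $f_w$ generate a countable subfield $F_0$, over which $F$ has infinite transcendence degree. No $f_w$ vanishes at a potential whose coordinates are algebraically independent over $F_0$.
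\end{proof}

Combining Theorem \ref{thm:criterion} with Proposition \ref{prop:coherent} and Lemma \ref{lemma:classes}, we obtain our main result.

\begin{thm}\label{thm:main}
Let $B$ have a skew-symmetrizer satisfying \eqref{eq:parity}. Let $K$ be an uncountable field of characteristic zero that contains a primitive $p$-th root of unity for each prime $p\mid d_1\cdots d_n$, for instance $K=\mathbb{C}$. Then $B$ has a nondegenerate realization over a field of rational functions in finitely many variables over $K$. In particular, every skew-symmetrizable matrix of size at most five has a nondegenerate realization.
\end{thm}

\section{Unfoldings}\label{sec:unfoldings}

We follow \cite[Section 14]{LZ}. An \emph{unfolding} of $B$ is a skew-symmetric integer matrix $C$ indexed by a disjoint union of non-empty finite sets $X_i$ with $b_{ij}|X_j|=-b_{ji}|X_i|$. Each column of the block $C_{ij}$ must sum to $b_{ij}$, and $C_{ij}$ must be nonnegative when $b_{ij}\geq0$. The unfolding is \emph{global} if these conditions persist under all sequences of the composite mutations $\prod_{x\in X_k}\mu_x$. We call it \emph{homogeneous} if some finite group preserves $C$ and acts transitively on each $X_i$.

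By Section \ref{sec:base-field}, if $A$ is a coherent realization of $B$ by commutative fields over a perfect field, then $C(A)$ is a homogeneous global unfolding of $-B^T$.

\begin{ex}\label{ex:no-fields}
For the matrix $B$ of Example \ref{ex:four}, the matrix $-B^T$ has no global unfolding \cite[Example 14.4]{LZ}. So $B$ has no coherent realization by fields over a perfect field; compare the obstructions in \cite{GL} and \cite{Fei}. The noncommutativity in Example \ref{ex:four-algebras} is thus unavoidable.
\end{ex}

\begin{thm}\label{thm:unfolding}
If $B$ has a homogeneous global unfolding, then both $B$ and $-B^T$ have nondegenerate realizations.
\end{thm}

\begin{proof}
Let $C$ be the unfolding and $G$ the finite group. By a theorem of Schacher \cite{Schacher}, there is a central division algebra over some number field that has a maximal subfield which is Galois with group $G$. Adjoin uncountably many indeterminates. We obtain an uncountable field $F$ and a central division $F$-algebra $H$ of dimension $|G|^2$ containing a Galois extension $E/F$ with group $G$.

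Choose subfields $Z_i\subseteq E$ whose sets of embeddings into $E$ are isomorphic to $X_i$ as $G$-sets. By Lemma \ref{lemma:matrices}(3), there is a species $A^\circ$ with fields $Z_i$ and $C(A^\circ)=C$, and a class is effective exactly when its matrix is nonnegative. All blocks of all composite mutations of $C$ have constant sign, so $A^\circ$ is coherent. For $b_{ij}\geq0$ we have
$$
\dim_FA^\circ_{ij}=b_{ij}|X_j|=-b_{ji}|X_i|.
$$
Hence $A^\circ$ realizes $-B^T$.

Let $F_i$ be the centralizer of $Z_i$ in $H$. It is a division algebra of dimension $|G|^2/|X_i|$, and $H\otimes_FZ_i\cong\Mat_{|X_i|}(F_i)$. Choose a primitive idempotent $\eta_i$ in this matrix algebra. The assignment
$$
M\longmapsto\eta_i(H\otimes_FM)\eta_j
$$
takes $Z_i$-$Z_j$-bimodules to $F_i$-$F_j$-bimodules, and preserves direct sums, tensor products and duals. It therefore takes $A^\circ$ to a coherent species $A$. It multiplies $F$-dimensions by $|G|^2/(|X_i||X_j|)$, so $\dim_FA_{ij}=b_{ij}\dim_FF_i$ for $b_{ij}\geq0$. Thus $A$ realizes $B$. Now apply Theorem \ref{thm:criterion} to $A^\circ$ and to $A$.
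\end{proof}

\begin{coro}\label{coro:finite}
Every indecomposable skew-symmetrizable matrix of finite mutation type has a nondegenerate realization.
\end{coro}

\begin{proof}
By Theorem \ref{thm:main} we may assume that $B$ is not skew-symmetric and that $n\geq6$. Consider the diagram of $B$, in which the edge $ij$ has weight $|b_{ij}b_{ji}|$. By \cite[Theorem 5.13]{FST}, it is s-decomposable or mutation-equivalent to one of $F_4^{(*,+)}$ and $F_4^{(*,*)}$.

In the first case, let $\Pi$ be the set of vertices doubled by the local unfolding of \cite{FST}. The list of blocks in \cite[Section 3]{FST} shows that an edge has weight $2$ if exactly one of its ends is in $\Pi$, weight $4$ if both are, and weight $1$ or $4$ if neither is. For odd $p$, all $d_i$ thus have the same valuation. For $p=2$, the vertices of $\Pi$ are isolated in $\Gamma_2(B)$. The parity of $\ord_2(d_i)$ changes exactly along the edges of weight $2$, so it is constant outside $\Pi$. Hence \eqref{eq:parity} holds.

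In the second case, $B$ has a skew-symmetrizer with entries $1$ and $2$, and \cite[Theorem 6.1]{FST} provides a global unfolding with all $|X_i|\leq2$. Its blocks have constant row and column sums, so they are invariant under the involution that swaps the two points of every two-element $X_i$. Thus Theorem \ref{thm:unfolding} applies.
\end{proof}

\section{Matrices without coherent realizations}\label{sec:obstructions}

Condition \eqref{eq:parity} can first fail when $\Gamma_p(B)$ consists of two components with three vertices each. Consider
$$
B_p=\left[\begin{array}{cccccc}
0&1&2p-1&p&-p&-4p^2\\
-1&0&-1&p&p&-p\\
1-2p&1&0&-p&p&p\\
-1&-1&1&0&-1&2p-1\\
1&-1&-1&1&0&1\\
4p&1&-1&1-2p&-1&0
\end{array}\right].
$$
This matrix has skew-symmetrizer $\diag(1,1,1,p,p,p)$, and it satisfies $b_{7-j,7-i}=b_{ij}$.

\begin{thm}\label{thm:six}
If $p\geq5$ is prime, then $B_p$ has no coherent realization over a perfect field.
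\end{thm}

\begin{proof}
Suppose that $A$ is one. Let $C=C(A)$, and let $G$ be the Galois group. We use only the following facts: $G$ preserves $C$ and is transitive on each $X_i$, and \eqref{eq:adapted} holds after every sequence of mutations.

By \eqref{eq:adapted}, the blocks $C_{12}$, $C_{32}$, $C_{54}$ and $C_{56}$ are permutation matrices. We may therefore identify $G$-sets so that
$$
X_1=X_2=X_3=\Omega,\qquad X_4=X_5=X_6=\Omega',
$$
and these four blocks are identity matrices. The row and column sums of $C_{25}$ have product $p$, so $|\Omega|/|\Omega'|$ is $p$ or $1/p$. Since $b_{7-j,7-i}=b_{ij}$, the matrix with blocks $-C_{7-i,7-j}$ has all the properties listed above, with $\Omega$ and $\Omega'$ interchanged. So we may assume that $|\Omega|=p|\Omega'|$.

For $i\leq3<j$ with $|b_{ij}|=p$, the block $C_{ij}$ now has row sum $\pm1$. Up to sign, it is the matrix of an equivariant map $\Omega\to\Omega'$ whose fibers have $p$ elements. We name four of these maps:
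$$
P=C_{25},\qquad Q=C_{24},\qquad U=C_{14},\qquad V=C_{36}.
$$
Direct computation gives the following entries of mutations of $B_p$:
$$
\begin{array}{l|l}
\mu_2 & b_{15}=0,\ \ b_{34}=0\\
\mu_5 & b_{34}=0,\ \ b_{12}=1-p,\ \ b_{23}=-1,\ \ b_{13}=p-1\\
\mu_2\mu_5 & b_{13}=0\\
\mu_4 & b_{12}=1,\ \ b_{23}=p-1,\ \ b_{13}=3p-1,\\
 & b_{16}=-2p^2-p,\ \ b_{26}=2p^2-2p,\ \ b_{36}=p\\
\mu_2\mu_4 & b_{13}=4p-2,\ \ b_{16}=-3p,\ \ b_{36}=p\\
\mu_6\mu_2\mu_4 & b_{13}=p-2.
\end{array}
$$

A zero entry forces the corresponding block to vanish. The zeros in the first two lines give
$$
C_{15}=-P,\qquad C_{34}=-Q,\qquad C_{35}=Q.
$$
After $\mu_5$, the blocks at $(1,2)$, $(2,3)$ and $(1,3)$ are then $I-PP^T$, $-I$ and $C_{13}-PQ^T$. The zero in the third line gives
$$
C_{13}=PQ^T+PP^T-I.
$$

After $\mu_4$, the blocks at the same three positions are $I$, $QQ^T-I$ and $C_{13}+UQ^T$. After $\mu_2\mu_4$, the block at $(1,3)$ is therefore $(P+U+Q)Q^T+PP^T-2I$. The block at $(3,6)$ is still $V$. By \eqref{eq:adapted}, the block at $(1,6)$ is $-Y$ for a nonnegative matrix $Y$ with row sum $3$. Since $p-2>0$, the last line of the table shows that
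$$
(P+U+Q)Q^T+PP^T-2I-YV^T
$$
is nonnegative. Its row at a point $z\in\Omega$ yields an inequality of functions on $\Omega$:
\begin{equation}\label{eq:cover}
\one_{Q_1}+\one_{Q_2}+\one_{Q_3}+\one_{P_0}\ \geq\ 2\cdot\one_{\{z\}}+\one_{V_1}+\one_{V_2}+\one_{V_3}.
\end{equation}
Here $P_0$ is the fiber of $P$ through $z$, the $Q_s$ are fibers of $Q$, and the $V_s$ are fibers of $V$, with repetitions allowed.

Given two $G$-invariant partitions of $\Omega$ into sets of size $p$, the non-empty intersections of their parts all have the same size, which divides $p$. So either the partitions coincide, or any two of their parts meet in at most one point.

Suppose that $Q$ and $V$ have the same fibers. The function $h=\sum_s\one_{Q_s}-\sum_s\one_{V_s}$ is constant on these fibers and has total sum zero. By \eqref{eq:cover}, $h(z)\geq1$, so $h$ is negative on some fiber not containing $z$. By \eqref{eq:cover} again, that fiber lies in $P_0\setminus\{z\}$. This set has only $p-1$ elements, a contradiction.

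So each fiber of $V$ meets each fiber of $Q$ in at most one point. Summing \eqref{eq:cover} over $V_s$ gives $3+|P_0\cap V_s|\geq p$. Since $p\geq5$, we get $|P_0\cap V_s|\geq2$, and hence $V_s=P_0$ for $s=1,2,3$. Summing \eqref{eq:cover} over $P_0$ now gives $3+p\geq2+3p$, which is false.
\end{proof}

\begin{coro}\label{coro:threshold}
All skew-symmetrizable $n\times n$ matrices have nondegenerate realizations if and only if $n\leq5$.
\end{coro}

\begin{proof}
For $n\leq5$, use Theorem \ref{thm:main}. For $n\geq6$, add zero rows and columns to $B_5$. A coherent species remains coherent when vertices are deleted, so Theorem \ref{thm:six} applies.
\end{proof}

Theorem \ref{thm:six} does not cover inseparable algebras, or division rings of infinite dimension over their centers. Larger matrices exclude these as well.

\begin{lemma}\label{lemma:square}
Let $L$ and $L'$ be division rings, and let $M$ be a nonzero $L'$-$L$-bimodule whose two duals are isomorphic. If $M\otimes_LM^*\cong (L')^{\oplus m}$ and $M^*\otimes_{L'}M\cong L^{\oplus m}$ as bimodules, then $m$ is a square.
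\end{lemma}

\begin{proof}
Let $Z$ and $Z'$ be the centers of $L$ and $L'$, and let $\mathcal{E}$ be the ring of bimodule endomorphisms of $M$. The ring $\Sigma=\End(M_L)$ is simple with center $Z$. It contains $L'$, whose centralizer is $\mathcal{E}$.

As an $L'$-$L'$-bimodule, $\Sigma\cong M\otimes_LM^*$. So $\Sigma$ has a left $L'$-basis consisting of $m$ elements of $\mathcal{E}$. A combination of these elements centralizes $L'$ exactly when its coefficients lie in $Z'$. Hence $\dim_{Z'}\mathcal{E}=m$ and $\Sigma\cong L'\otimes_{Z'}\mathcal{E}$. It follows that $\mathcal{E}$ is simple and that its center is $Z$.

The same argument with the two sides exchanged shows that the center of $\mathcal{E}$ is $Z'$. Thus $m$ is the dimension of a central simple $Z'$-algebra.
\end{proof}

\begin{thm}\label{thm:all-rings}
Let $a$ and $b$ be positive integers such that $ab$ is not a square. There is a skew-symmetrizable matrix with all $d_i\in\{a,b\}$ that is not realized by any coherent species.
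\end{thm}

\begin{proof}
Dividing by $\gcd(a,b)$, we may assume that $a$ and $b$ are coprime. Put $m=ab$. Take vertices $i,j,l_0,\ldots,l_m$ of weight $a$, and vertices $i',j',l'_0,\ldots,l'_m$ of weight $b$. Let $B$ be the matrix with this skew-symmetrizer whose positive entries are
$$
b_{il_s}=b_{l_sj}=b_{j'l'_s}=b_{l'_si'}=1\quad(0\leq s\leq m),\qquad b_{ji'}=b_{ij'}=b,\qquad b_{i'i}=a.
$$
Suppose that $A$ is a coherent realization. Put $M=A_{i'i}$ and $N_s=A_{il_s}\otimes A_{l_sj}$. Each $N_s$ is one-dimensional on both sides, so $N_s\otimes N_s^*\cong F_i$.

Fix $t$. Mutate at all $l_s$ with $s\neq t$, and then at $i'$. The class at $(i,j)$ becomes
$$
\sum_{s\neq t}[N_s]-[M^*\otimes A_{ji'}^*].
$$
It has dimension $m-ab=0$, so it vanishes. Since this holds for each $t$, all $N_s$ are isomorphic to one bimodule $N$, and $M^*\otimes A_{ji'}^*\cong N^{\oplus m}$.

Next mutate $A$ at $l_0$ and then at $j$. The class at $(i,i')$ becomes $[N\otimes A_{ji'}]-[M^*]$, which also has dimension zero. Hence $M\cong A_{ji'}^*\otimes N^*$, and so
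$$
M^*\otimes M\cong(N\otimes N^*)^{\oplus m}\cong F_i^{\oplus m}.
$$

The primed vertices are treated in the same way. Mutating at $m$ of the $l'_s$ and then at $i$ gives $A_{ij'}^*\otimes M^*\cong(N')^{\oplus m}$, where $N'=A_{j'l'_0}\otimes A_{l'_0i'}$. Mutating at $l'_0$ and then at $j'$ gives $M^*\cong A_{ij'}\otimes N'$. Hence $M\otimes M^*\cong F_{i'}^{\oplus m}$. This contradicts Lemma \ref{lemma:square}.
\end{proof}

\begin{coro}\label{coro:weights}
Let $\mathcal{D}$ be a set of positive integers. All matrices that have a skew-symmetrizer with entries in $\mathcal{D}$ admit nondegenerate realizations if and only if the product of any two elements of $\mathcal{D}$ is a square.
\end{coro}

\begin{proof}
If all these products are squares, then \eqref{eq:parity} holds for all such matrices. Otherwise apply Theorem \ref{thm:all-rings}.
\end{proof}

\section{Other developments}\label{sec:other}

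The following works are closest to the present one.
\begin{itemize}
\item Labardini-Fragoso and Zelevinsky \cite{LZ} treat strongly primitive matrices. R. Bautista and D. L\'opez-Aguayo \cite{BL,LA} treat the matrices with $d_j\mid b_{ij}$. Both classes fall under Lemma \ref{lemma:classes}(3).
\item L. Demonet \cite{Demonet} attaches group algebras, instead of division rings, to the vertices. He realizes the mutation-acyclic matrices and the transposes of the matrices in Lemma \ref{lemma:classes}(3). He also shows that some matrices cannot be realized in his setting.
\item B. Nguefack \cite{Nguefack} defines mutations for very general tensor algebras of bimodules. The existence of nondegenerate potentials is not settled there.
\item Geuenich and Labardini-Fragoso \cite{GL} show that twisted bimodules have to be taken into account, and they construct explicit nondegenerate potentials for orbifolds with one choice of weights. Corollary \ref{coro:finite} allows all weights, but its potentials are not explicit.
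\item Fei \cite{Fei} realizes all matrices obtained from one vertex by triangular extensions and mutations, and constructs cluster characters and bases from these realizations.
\end{itemize}

Fei's class contains all acyclic matrices, so \eqref{eq:parity} is not necessary for an individual matrix. On the other hand, Example \ref{ex:no-fields} shows that no criterion for species of fields can yield Theorem \ref{thm:main}. The table summarizes the two settings.

\begin{center}
\renewcommand{\arraystretch}{1.3}
{\small
\begin{tabular}{|r|c|c|}
\hline
 & Fei \cite{Fei} & Here\\
\hline
Ring at a vertex & $\mathbb{C}(\!(t^{1/d_i})\!)$ & division algebra\\
\hline
Existence shown for & mutations and triangular & condition \eqref{eq:parity};\\
 & extensions of one vertex & homogeneous global unfoldings\\
\hline
Obstructions & occur for $n=4$ & occur exactly for $n\geq6$\\
\hline
\end{tabular}}
\end{center}

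We have not treated decorated representations. Our ground fields are uncountable, so the question of \cite[Section 9]{LZ} on nondegenerate potentials over finite fields is not settled here.

\end{document}
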